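# Classifying Partially Conserved Conformal Correlators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the conservation equations for conformal three-point functions of symmetric traceless operators of arbitrary spin and depth. For $d\ge4$, with any number of the operators partially conserved and the other scaling dimensions arbitrary, we show that the solution space is dual to the coordinate ring of an explicit zero-dimensional scheme in $\mathbb C^3$. We count the solutions by lattice points in the conformal polytope and extract a basis from a single generating function. In particular, we prove the conjecture of Costa, Penedones, Poland, Rychkov and Zhiboedov that three conserved currents have exactly $1+\min(s_1,s_2,s_3)$ parity-even structures. For $d=3$, we determine the number of parity-even structures of three partially conserved currents for all spins and depths. It contains an additional term, which is a tensor product multiplicity for $\mathrm{SO}(5)$.

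## 1 Introduction

Conformal symmetry fixes a three-point function up to finitely many constants. For symmetric traceless operators, the allowed structures are polynomials in the six building blocks of Costa, Penedones, Poland and Rychkov [CPPR]. Many of the most important operators satisfy a further equation. An operator of spin $s$ and scaling dimension $d-1+t$, with $0\le t<s$, is *partially conserved of depth $t$* if

$$\partial_{a_1}\cdots\partial_{a_{s-t}}\mathcal O^{a_1\cdots a_s}=0.\tag{1}$$

The case $t=s-1$ covers global symmetry currents, the stress tensor and higher-spin currents. Lower depths are dual to partially massless fields in (anti-)de Sitter space [DNW], and their three-point functions are the input for the no-go theorems of [BHJJM]. The basic kinematic question is which structures satisfy (1).

For three conserved currents in $d=3$, the parity-even solutions were found in [GPY] and shown to be complete in [MZ]. For $d\ge4$, a comparison with scattering amplitudes in [CPPR] predicts $1+\min(s_1,s_2,s_3)$ solutions. Zhiboedov [Zh] found a generating function for this many structures and left its completeness as a conjecture; see also [St] for $d=4$. The count has been confirmed by computer for particular spins [BS, KMM], but we know of no general proof. The counting rule of [KSD] requires a generic scaling dimension and does not cover this case.

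Less is known at lower depth. Joung, Lopez and Taronna [JLT] solved the gauge invariance equations for cubic vertices in the bulk. Their factorised equations and their parity condition on the depths both have counterparts below. However, partially massless vertices are not in bijection with conserved boundary correlators [BHJM], and the boundary problem has been treated case by case. Borovik, de Korte, Meurrens and Pavlov [BKMP] give an algorithm for fixed spins, and pose the general solution at arbitrary depth as an open problem [BKMP, Section 9, item 6].

We solve this problem for all $d\ge4$. The main observation is that the transpose of (1) is governed by a polynomial in three commuting Casimir operators, one for each pair of points. This turns the differential equations into an ideal in three variables (Theorem 3.1), from which the conjecture above follows in a few lines (Corollary 3.3). Theorem 4.2 gives a basis of solutions for all spins, depths and scaling dimensions. Theorem 4.3 gives an explicit count when all three operators are partially conserved.

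The dimension $d=3$, which is the relevant one for cosmology, is harder because the building blocks satisfy a Gram relation. Theorem 5.1 gives the parity-even count for three partially conserved currents. For one parity of the depths, it involves the number of invariant cubic couplings of the associated charges.

**Outline.** Section 2 fixes notation and transposes the conservation equations. Section 3 converts them into polynomial equations, which we solve in Section 4. Section 5 treats $d=3$, and Section 6 lists the remaining questions.

## 2 Setup and shadow duality

Throughout, $d\ge3$, $\mathbb N=\{0,1,\dots\}$, and $(i,j,l)$ is a cyclic permutation of $(1,2,3)$. We write $\mathbf 1=(1,1,1)$, $\mathbf 2=(2,2,2)$, and $\mathbf e_i$ for the unit vectors. Correlators are taken at separated points. Unless stated otherwise, they are parity even and Bose symmetry is not imposed.

### 2.1 Building blocks

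Let $P_i,Z_i$ be the embedding-space vectors of the position $\mathbf x_i$ and the null polarisation $\mathbf z_i$. Put $P_{ab}=P_a\cdot P_b$ and

$$p_i=-2P_{jl},\qquad y_{ab}=\frac{Z_a\cdot P_b}{P_{ab}},\qquad u_i=y_{ij}-y_{il},\qquad w_i=\frac{Z_j\cdot Z_l}{P_{jl}}-y_{jl}y_{lj}.$$

The usual building blocks are $V_{i,jl}=P_{ij}P_{il}u_i/P_{jl}$ and $H_{jl}=-2P_{jl}^2w_i$. Grade $\mathbb C[u,w]$ by $\deg u_i=\mathbf e_i$ and $\deg w_i=\mathbf e_j+\mathbf e_l$. The component $W_{\mathbf s}$ of degree $\mathbf s$ has the basis

$$b_h=\prod_i\frac{w_i^{h_i}u_i^{v_i}}{v_i!},\qquad v_i=s_i-h_j-h_l.$$

Here $h$ runs over $\mathcal C(\mathbf s)=\{h\in\mathbb N^3:v_1,v_2,v_3\ge0\}$, the set of lattice points of the conformal polytope of [BKMP]. We set $b_h=0$ if some $v_i<0$.

A three-point structure with twists $\tau_i=\Delta_i-s_i$ has the form

$$\prod_i p_i^{-(\tau_j+\tau_l-\tau_i)/2}\,g(u,w),\qquad g\in W_{\mathbf s}.\tag{2}$$

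We recall why, using the conformal frame [KSD]. The conformal group is transitive on triples of distinct points of the sphere, with stabiliser $\mathrm O(d-1)$. Place the points on a line at coordinates $x_i$, and rescale $\mathbf z_i$ by $2(x_j-x_l)/((x_i-x_j)(x_i-x_l))$. Then $u_i$ is the component of $\mathbf z_i$ along the line. The perpendicular components have Gram matrix

$$M_{ii}=-u_i^2,\qquad M_{jl}=u_ju_l-2w_i.$$

Its determinant is $4\Theta$, where

$$\Theta=\Lambda^2-4w_1w_2w_3,\qquad \Lambda=u_1u_2u_3-\sum_iu_iw_i.$$

By Weyl's fundamental theorems for $\mathrm O(d-1)$, the space of structures is $W_{\mathbf s}$ for $d\ge4$ and $W_{\mathbf s}/\Theta W_{\mathbf s-\mathbf 2}$ for $d=3$.

Let $S\subseteq\{1,2,3\}$ be the set of partially conserved operators. For $i\notin S$, the dimension $\Delta_i\in\mathbb C$ is arbitrary. For $i\in S$ we have $\Delta_i=d-1+t_i$, and we put

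$$k_i=s_i-t_i,\qquad r_i=k_i-1,\qquad I_i=\{-r_i,-r_i+2,\dots,r_i\}.$$

We write $\mathcal K$ for the space of structures (2) that satisfy (1) at every $i\in S$. The dimensions enter through the numbers

$$\mu_i=1+\tfrac12(\Delta_j+s_j+\Delta_l+s_l-\Delta_i-s_i-d).$$

With $\alpha=\mu-2h$, they satisfy

$$\mu_j+\mu_l=2s_i-r_i,\qquad \alpha_j+\alpha_l=2v_i-r_i\qquad(i\in S).\tag{3}$$

### 2.2 From divergences to gradients

The *shadow* structures, which have dimensions $d-\Delta_i$, are $p^{\mu-\mathbf 1}g$ with $g\in W_{\mathbf s}$. Let $f_i$ be the derivation $Z_i\cdot\partial_{P_i}$, conjugated by this prefactor.

We make $f_1$ explicit. Write $y=y_{12}$ and $y'=y_{13}$, so that $u_1=y-y'$. The derivation kills $p_1$ and $w_1$, and acts on the other variables by

$$\begin{aligned}p_3&\mapsto yp_3,& y&\mapsto-y^2,& w_3&\mapsto-2yw_3,& u_2&\mapsto-w_3,\\ p_2&\mapsto y'p_2,& y'&\mapsto-y'^2,& w_2&\mapsto-2y'w_2,& u_3&\mapsto w_2.\end{aligned}\tag{4}$$

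With $\theta_i=w_i\partial_{w_i}$, this gives $f_1=f'+f''$, where

$$f'=y(\mu_3-1-y\partial_y-2\theta_3)-w_3\partial_{u_2},\qquad f''=y'(\mu_2-1-y'\partial_{y'}-2\theta_2)+w_2\partial_{u_3}.$$

The pairs $(\partial_y,f')$ and $(\partial_{y'},f'')$ generate commuting copies of $\mathfrak{sl}_2$ acting on $\mathbb C[y,y',u_2,u_3,w]$. By (3), the space $W_{\mathbf s-k_1\mathbf e_1}$ consists of highest weight vectors of weight $r_1$ for the diagonal copy. Their images under $f_1^{k_1}$ are therefore killed by $\partial_y+\partial_{y'}$, and so lie in $W_{\mathbf s}$. We can thus define

$$A(\mathbf s)=W_{\mathbf s}\Big/\sum_{i\in S}f_i^{k_i}W_{\mathbf s-k_i\mathbf e_i}.$$

This definition only requires (3), and we allow $k_i>s_i$. In $A(\mathbf s+n\mathbf 1)$ we always keep the $r_i$ fixed and replace $\mu$ by $\mu+n\mathbf 1$.

By (4), all three derivations kill $p_i^2w_i$ and $p_1p_2p_3\Lambda$. Hence multiplication by $\Lambda$ maps $A(\mathbf s)$ to $A(\mathbf s+\mathbf 1)$, and multiplication by $w_1w_2w_3$ or $\Theta$ maps it to $A(\mathbf s+\mathbf 2)$.

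The next statement is integration by parts for the three-point pairing used in [KKSD].

**Proposition 2.1.** *The space $\mathcal K$ is dual to $A(\mathbf s)$ if $d\ge4$, and to $A(\mathbf s)/\Theta A(\mathbf s-\mathbf 2)$ if $d=3$.*

*Proof.* Contracting a structure $G$ with a shadow structure $F$ gives an invariant density on triples of points. This is a constant $\langle G,F\rangle$ times the invariant measure. In the conformal frame, the pairing is a nonzero multiple of the standard bilinear form on $\mathrm O(d-1)$-invariant tensors, so it is perfect.

In position space, $Z_i\cdot\partial_{P_i}$ is $\mathbf z_i\cdot\partial_{\mathbf x_i}$. Its $k_i$th power is a conformally invariant operator from fields with $(\Delta,s)=(1-s_i,t_i)$ to fields with $(\Delta,s)=(1-t_i,s_i)$. Its formal transpose is $(-1)^{k_i}$ times the operator in (1); see [DNW].

Lift sections to vector-valued functions on the conformal group. Invariant sections become constants, and invariant operators become matrices of left-invariant differential operators. A left-invariant vector field kills constants, and it is skew for Haar measure because the group is unimodular. So formally transposed operators act on invariant sections by transposed matrices:

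$$\langle\operatorname{div}_i^{k_i}G,F\rangle=(-1)^{k_i}\langle G,f_i^{k_i}F\rangle.$$

Thus $\mathcal K$ is the annihilator of the images of the $f_i^{k_i}$. ∎

## 3 Conservation as a polynomial equation

In this section we present $A(\mathbf s)$ as a quotient of $\mathbb C[c]=\mathbb C[c_1,c_2,c_3]$. Define the Newton polynomials

$$N_{i,m}=\prod_{q=0}^{m-1}\frac{(\mu_i-2q)^2-c_i}{4},\qquad N_h=N_{1,h_1}N_{2,h_2}N_{3,h_3}.$$

Let $\mathcal J$ be the ideal generated by the products $N_{j,m}N_{l,m'}$ with $m+m'=s_i+1$, for $i=1,2,3$. Write $\alpha^2=(\alpha_1^2,\alpha_2^2,\alpha_3^2)$. For $i\in S$, define $Q_i\in\mathbb C[c]$ by

$$Q_i(\alpha^2)=\prod_{m\in I_i}\frac{(\alpha_l+\alpha_j+m)(\alpha_l-\alpha_j+m)}{4}.\tag{5}$$

The right-hand side is even in each variable because $I_i=-I_i$.

**Theorem 3.1.** *The assignment $N_h\mapsto b_h$ induces an isomorphism*

$$\mathbb C[c_1,c_2,c_3]\big/\big(\mathcal J+\langle Q_i:i\in S\rangle\big)\;\cong\;A(\mathbf s).$$

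The proof uses the three commuting operators

$$C_i=(\mu_i-2\theta_i)^2-4w_i\partial_{u_j}\partial_{u_l},\qquad C_ib_h=\alpha_i^2b_h-4b_{h+\mathbf e_i}.\tag{6}$$

**Lemma 3.2.** *For $i\in S$, we have $f_i^{k_i}\partial_{u_i}^{k_i}=Q_i(C_1,C_2,C_3)$ on $W_{\mathbf s}$.*

*Proof.* Take $i=1$ and write $k=k_1$. The Casimir elements $([e,f]+1)^2+4fe$ of the two copies of $\mathfrak{sl}_2$ in Section 2.2 are

$$(\mu_3-2\theta_3)^2-4w_3\partial_y\partial_{u_2}\qquad\text{and}\qquad(\mu_2-2\theta_2)^2+4w_2\partial_{y'}\partial_{u_3}.$$

On functions of $y-y'$ they restrict to $C_3$ and $C_2$. The operator $C_1$ also commutes with $f'$ and $f''$, and $\partial_{u_1}$ commutes with every $C_i$. Hence $f_1^k\partial_{u_1}^k$ commutes with $C_1,C_2,C_3$.

All these operators are triangular in the basis $b_h$, since none of them lowers $h$. To find the diagonal entry of $f_1^k\partial_{u_1}^k$, drop the terms of $f'$ and $f''$ that raise $h$, and set $y'=0$. Then $f''$ disappears, and $f'$ sends $y^n$ to $(\alpha_3-1-n)y^{n+1}$. The entry is

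$$\prod_{q=0}^{k-1}(v_1-q)(\alpha_3-1-v_1+k-q).$$

Substituting $v_1=(\alpha_2+\alpha_3+r_1)/2$ turns this into (5), with $m=r_1-2q$.

If no $\mu_i$ is an integer, the triples $\alpha^2$ are distinct. Both sides of the lemma are then diagonal in the joint eigenbasis of the $C_i$, with the same entries. The general case follows because both sides are polynomial on the plane $\mu_2+\mu_3=2s_1-r_1$. ∎

*Proof of Theorem 3.1.* By (6), $N_h(C)b_0=b_h$ for all $h\in\mathbb N^3$. The $N_h$ form a basis of $\mathbb C[c]$. So $\phi\mapsto\phi(C)b_0$ maps onto $W_{\mathbf s}$, and its kernel is spanned by the $N_h$ with $h\notin\mathcal C(\mathbf s)$. This kernel is $\mathcal J$. The map $\partial_{u_i}^{k_i}:W_{\mathbf s}\to W_{\mathbf s-k_i\mathbf e_i}$ is surjective. By Lemma 3.2, $f_i^{k_i}$ and $Q_i(C)$ therefore have the same image. ∎

For a conserved current, the relation $Q_i=0$ is just $c_j=c_l$. This settles both counts conjectured in [Zh, eqs. (14) and (23)].

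**Corollary 3.3.** *Let $d\ge4$ and $s_{\min}=\min(s_1,s_2,s_3)$.*

1. *Three conserved currents have exactly $s_{\min}+1$ structures.*
2. *If only the first operator is conserved and $\tau_2=\tau_3$, there are exactly $\frac12(s_{\min}+1)(2\min(s_2,s_3)-s_{\min}+2)$ structures.*

*Proof.* Suppose $r_i=0$ and put $c_j=c_l=c$. By (3), all products $N_{j,m}N_{l,m'}$ with $m+m'=s_i+1$ become proportional to $\prod_a(c-a^2)$, where $a=-\mu_l,-\mu_l+2,\dots,\mu_j$.

In case 1, all three variables coincide and $\mu_i=s_j+s_l-s_i$. If $s_1$ is the smallest spin, then $\mu_1$ is the largest of the $\mu_i$. So the polynomial for $i=1$ divides the other two, and it has degree $s_1+1$.

In case 2, assume $s_2\le s_3$. Then $\mu_2-\mu_3=2(s_3-s_2)$, so $N_{3,m}(c)$ divides $N_{2,m+s_3-s_2}(c)$. The generators for $i=3$ are therefore redundant. The quotient has the basis $N_{1,m}N_{3,m'}$ with $m'\le s_1$ and $m+m'\le s_2$, which has the stated size. ∎

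**Remark 3.4 (Bose symmetry).** Exchanging two identical operators permutes the $w_i$, and permutes the $u_i$ with a sign. It therefore acts on the ring of Theorem 3.1 by exchanging two variables and multiplying by $(-1)^{s_1+s_2+s_3}$. For $d\ge4$, the Bose-symmetric solutions are dual to the invariants of this action.

**Remark 3.5 (Odd parity).** For $d\ge5$ there are no parity-odd structures. For $d=4$, the parity-odd shadow structures are $\det(P_1,Z_1,\dots,P_3,Z_3)\,p^{\mu-\mathbf 2}\,W_{\mathbf s-\mathbf 1}$. Every $Z_i\cdot\partial_{P_i}$ kills the determinant, so the proof of Proposition 2.1 shows that the parity-odd solutions are dual to $A(\mathbf s-\mathbf 1)$. Three conserved currents in $d=4$ thus have $2s_{\min}+1$ structures in total, the number observed in [St, BS].

## 4 Counting and constructing solutions

We first state the two main results of this section. Their proofs occupy Sections 4.1 and 4.2. We regard $\mathcal C(\mathbf s)$ as a subset of $L=\mu-2\mathbb N^3$ through $\alpha=\mu-2h$.

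**Definition 4.1.** A point $\alpha\in L$ is *admissible* if, for every $i\in S$, at least one of $\alpha_j\pm\alpha_l$ lies in $I_i$. Two admissible points are *adjacent* if, for some $i\in S$, they differ by changing the signs of $\alpha_j$ and $\alpha_l$, and

$$|\alpha_j+\alpha_l|\le r_i<|\alpha_j-\alpha_l|.$$

A connected component of the resulting graph is *good* if it is contained in $\mathcal C(\mathbf s)$. We also put $\delta(\alpha)=\{i:\alpha_i\in\mathbb Z,\ -\mu_i\le\alpha_i<0\}$.

Let $\bar M$ be the matrix $M$ in a second set of variables $\bar u,\bar w$. Let ${}_0F_1$ be the hypergeometric series of a matrix argument [Mu, Chapter 7]. Our generating function is

$$\mathcal G(\alpha)=\sum_{h\in\mathcal C(\mathbf s)}\frac{N_h(\alpha^2)}{h_1!h_2!h_3!}\;\partial_{\bar w}^{\,h}\partial_{\bar u}^{\,v}\left[e^{\sum_iu_i\bar u_i}\,{}_0F_1\!\left(\tfrac{d-1}2;\tfrac14M\bar M\right)\right]_{\bar u=\bar w=0}.\tag{7}$$

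Here $\alpha\in\mathbb C^3$ is a free variable, and $\mathcal G$ is a polynomial in $\alpha$ with values in $W_{\mathbf s}$.

**Theorem 4.2.** *Let $d\ge4$, and let $S$, the spins, the depths and the remaining dimensions be arbitrary. Then $\dim\mathcal K$ is the number of good components. A basis of $\mathcal K$ is given by (2) with*

$$g=G_\kappa:=\sum_{\alpha\in\kappa}\Big(\prod_{i\in\delta(\alpha)}\partial_{\alpha_i}\Big)\mathcal G(\alpha),\qquad\kappa\text{ a good component}.$$

When $S=\{1,2,3\}$, put $R=\frac12(r_1+r_2+r_3)$, so that $\mu_i=s_j+s_l-s_i+r_i-R$. Define

$$T=\{a\in\mathbb Z^3:\ a_i\in-\mu_i+2\mathbb N\ \text{ and }\ |a_j-a_l|\le r_i<a_j+a_l\ \text{ for all } i\}$$

and

$$D(\mathbf s)=\#\{h\in\mathcal C(\mathbf s):v_i\le r_i\text{ for all }i\}+\sum_{a\in T}\max\big(0,\,2-\#\{i:a_i>\mu_i\}\big).\tag{8}$$

The sum has finitely many nonzero terms, and it is empty if $R\notin\mathbb Z$. We set $D(\mathbf s)=0$ if some $s_i<0$.

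**Theorem 4.3.** *If $S=\{1,2,3\}$ and $s_i\ge r_i-1$ for all $i$, then $\dim A(\mathbf s)=D(\mathbf s)$. In particular, three partially conserved currents in $d\ge4$ have exactly $D(\mathbf s)$ structures.*

### 4.1 The algebraic part: local rings

*Proof of Theorem 4.2.* The ring of Theorem 3.1 is the product of its local rings, and its support lies in $\{\alpha^2:\alpha\in L\}$. Fix such a point $a^2$, choosing $a_i\ge0$ whenever $a_i$ is an integer. Let $\Phi=\{\alpha\in L:\alpha^2=a^2\}$ be its fibre.

Call $i$ *double* if $\alpha_i$ takes two values on $\Phi$. This happens exactly when $a_i$ is an integer with $0<a_i\le\mu_i$. We use the local coordinates $\varepsilon_i=\sqrt{c_i}-a_i$ if $a_i\ne0$, and $\varepsilon_i=c_i$ if $a_i=0$.

*The ideal $\mathcal J$.* Each $N_h$ is a unit times a monomial in $\varepsilon$. The exponent of $\varepsilon_i$ counts the $q<h_i$ with $(\mu_i-2q)^2=a_i^2$. So $\mathcal J$ is locally a monomial ideal. Taking $h$ to be a large multiple of $\mathbf e_i$ shows that it contains $\varepsilon_i^2$ if $i$ is double, and $\varepsilon_i$ otherwise.

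The remaining monomials are $\varepsilon^{\delta(\alpha)}=\prod_{i\in\delta(\alpha)}\varepsilon_i$, one for each $\alpha\in\Phi$. The monomial of $N_h$ divides $\varepsilon^{\delta(\alpha)}$ exactly when $h\le(\mu-\alpha)/2$. Since $\mathcal C(\mathbf s)$ is closed under decreasing $h$, we have $\varepsilon^{\delta(\alpha)}\in\mathcal J$ if and only if $\alpha\notin\mathcal C(\mathbf s)$.

*The relations $Q_i$.* If the points of $\Phi$ are not admissible, some $Q_i$ is a unit and the local ring is zero. Otherwise, for each $i\in S$, one of three cases occurs.

1. The numbers $a_j,a_l$ are not integers. Then $Q_i\in\langle\varepsilon_j,\varepsilon_l\rangle\subseteq\mathcal J$.
2. They are integers and $a_j+a_l\le r_i$. If both are nonzero, $Q_i$ is a unit times $\varepsilon_j^2-\varepsilon_l^2$. If exactly one is zero, say $a_j$, it is a unit times $\varepsilon_j-\varepsilon_l^2$. If both are zero, it lies in $\langle\varepsilon_j,\varepsilon_l\rangle$. Each time, $Q_i\in\mathcal J$.
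3. They are integers and $|a_j-a_l|\le r_i<a_j+a_l$. Then $a_j,a_l>0$, and $Q_i$ is a unit times $\varepsilon_j-\varepsilon_l$. We say that $j$ and $l$ are *linked*.

In case 3, a point with $\alpha_j,\alpha_l<0$ has $v_i<0$, so its monomial lies in $\mathcal J$. It follows that $(\varepsilon_j-\varepsilon_l)\varepsilon^{\delta(\alpha)}\in\mathcal J$ whenever $\alpha_j$ or $\alpha_l$ is negative. If both are positive, both indices are double, and the relation equates the monomials of two adjacent points. Every adjacency arises in this way.

The local ring is therefore spanned by the points of $\Phi$, subject to two kinds of relation: adjacent points are equal, and points outside $\mathcal C(\mathbf s)$ vanish. Its dual has one basis element for each good component $\kappa\subseteq\Phi$, namely the sum over $\alpha\in\kappa$ of the Taylor coefficients of $\varepsilon^{\delta(\alpha)}$. Since $|\delta(\alpha)|$ is constant on $\kappa$, this functional is, up to sign,

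$$\phi\longmapsto\sum_{\alpha\in\kappa}\Big(\prod_{i\in\delta(\alpha)}\partial_{\alpha_i}\Big)\phi(\alpha^2).\tag{9}$$

*From functionals to correlators.* Let $b_h^\vee$ be the basis dual to $b_h$ under the pairing of Proposition 2.1. In the conformal frame, consider the Haar average

$$\int_{\mathrm O(d-1)}\exp\Big(\sum_i\mathbf z_i\cdot g\bar{\mathbf z}_i\Big)\,dg.$$

Its part of multidegree $\mathbf s$ is a multiple of the projector onto invariant tensors. So it is a nonzero multiple of $\sum_hb_h^\vee(u,w)\,b_h(\bar u,\bar w)$.

For an $n\times n$ matrix $Y$, one has $\int_{\mathrm O(n)}e^{\operatorname{tr}Yg}dg={}_0F_1(\frac n2;\frac14YY^\top)$ [Mu, Theorem 7.4.1]. Take $Y=\sum_i\bar{\mathbf z}_i^\perp(\mathbf z_i^\perp)^\top$. Then $YY^\top$ and $M\bar M$ have the same nonzero eigenvalues, so the average equals the bracket in (7). Thus $\mathcal G(\alpha)$ is a fixed nonzero multiple of $\sum_hN_h(\alpha^2)b_h^\vee$, and $G_\kappa$ represents the functional (9). ∎

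**Example 4.4.** Take $\mathbf s=(1,1,0)$ and $S=\{1,2\}$. The relevant part of the bracket in (7) is $u_1u_2\bar u_1\bar u_2+M_{12}\bar M_{12}/(d-1)$. For generic $\Delta_3$, the only good component is $h=\mathbf e_3$, where $N_{3,1}=(d-\Delta_3)/2$. We obtain

$$(d-1)\,G_\kappa=\Delta_3\,u_1u_2-2(\Delta_3+1-d)\,w_3.$$

This is the known structure $\Delta_3V_1V_2+(\Delta_3+1-d)H_{12}$ of two currents and a scalar [CPPR].

### 4.2 The combinatorial part: lattice points

*Proof of Theorem 4.3.* Call $\alpha\in L$ a *box point* if $0\le v_i\le r_i$ for all $i$. The first term of (8) counts these points.

If $R\notin\mathbb Z$, every $\alpha_i$ lies in $\frac12+\mathbb Z$. There are then no adjacencies, and $\alpha_j-\alpha_l$ has the wrong parity to lie in $I_i$. So the good components are exactly the box points.

Let $R\in\mathbb Z$, and fix an admissible fibre $\Phi$. Call $i$ *forced* if $a_i>\mu_i$, so that $\alpha_i$ is negative throughout $\Phi$. If $j$ and $l$ are both forced, then

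$$a_j+a_l\ge2s_i-r_i+4>r_i.$$

In that case $v_i<0$ on $\Phi$, and the fibre contributes to neither side.

Suppose at most one index is forced. The links form a graph on $\{1,2,3\}$, whose components we call *clusters*. A point of $\Phi$ lies outside $\mathcal C(\mathbf s)$ exactly when two linked coordinates are negative. An adjacency moves an unforced minus sign along a link to a positive coordinate.

Two minus signs in one cluster can always be moved next to each other, because one of them is unforced. A single minus sign is either forced or can move throughout its cluster. This proves the following.

> (∗) A point of $\Phi$ lies in a good component if and only if each cluster carries at most one minus sign. The component is then determined by which clusters carry one.

Hence $\Phi$ contains $2^m$ good components, where $m$ is the number of clusters with no forced index and no zero coordinate.

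The box points of $\Phi$ are the points at which linked coordinates have opposite signs. If the link graph is not a triangle, there are $2^m$ of them. If it is a triangle, there are none. In that case $a\in T$, and $2^m$ equals $2$ minus the number of forced indices. Summing over the fibres gives (8). ∎

We record a consequence for use in the next section.

**Lemma 4.5.** *Under the hypotheses of Theorem 4.3, multiplication by $w_1w_2w_3$ embeds $A(\mathbf s)$ in $A(\mathbf s+\mathbf 2)$.*

*Proof.* The map sends $b_h$ to $b_{h+\mathbf 1}$. It preserves $\alpha$ and commutes with the $C_i$. Choose a point $\alpha=\mu-2h$ in each good component, and project $b_h$ to the local factor at $\alpha^2$. The result is a unit times $\varepsilon^{\delta(\alpha)}$. Since the local rings are graded by degree in $\varepsilon$, these elements form a basis of $A(\mathbf s)$.

Neither the criterion (∗) nor the box condition changes when $\mu$ is replaced by $\mu+\mathbf 2$. So the chosen points still lie in distinct good components, and the basis maps to part of a basis. ∎

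## 5 Three dimensions

In this section $d=3$ and $S=\{1,2,3\}$. Let $F_i$ be the irreducible representation of $\mathrm{SO}(5,\mathbb C)$ with highest weight $(s_i-1,t_i)$. It is the representation that labels the charges of the $i$th current.

**Theorem 5.1.** *For three partially conserved currents in $d=3$, of any spins and depths,*

$$\dim\mathcal K=D(\mathbf s)-D(\mathbf s-\mathbf 2)+\begin{cases}0,&r_1+r_2+r_3\text{ even},\\ \dim(F_1\otimes F_2\otimes F_3)^{\mathrm{SO}(5)},&r_1+r_2+r_3\text{ odd}.\end{cases}$$

*Both values of $D$ are taken with the same $r_1,r_2,r_3$.*

Write $A_n=A(\mathbf s+n\mathbf 1)$. Since $s_i\ge r_i+1$, Theorem 4.3 and Lemma 4.5 apply for all $n\ge-2$. By Proposition 2.1, we must show that the last term above is the dimension of

$$\mathcal Z=\ker(\Theta:A_{-2}\to A_0).$$

### 5.1 Removing the dependence on the spins

Substitute $p_i=\xi_i$ and $w_i=\xi_i^{-2}$ in the shadow structures $p^{\mu+(n-1)\mathbf 1}W_{\mathbf s+n\mathbf 1}$. Multiplication by $w_1w_2w_3$ then becomes an inclusion. Together, these spaces span a space $W_\infty$ with basis

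$$b(\alpha)=\prod_i\frac{\xi_i^{\alpha_i-1}u_i^{v_i}}{v_i!},\qquad v\in\mathbb N^3,\quad\alpha_j+\alpha_l=2v_i-r_i.$$

It is graded by the parity of $n$, and $b(\alpha)$ is even when $\alpha\in\mu+2\mathbb Z^3$. The operators $C_i$ and $\Lambda$ become

$$C_i=(\xi_i\partial_{\xi_i}+1)^2-4\xi_i^{-2}\partial_{u_j}\partial_{u_l},\qquad\hat\Lambda=\xi_1\xi_2\xi_3\Big(u_1u_2u_3-\sum_iu_i\xi_i^{-2}\Big).$$

They descend to $A_\infty=W_\infty/\sum_iQ_i(C)W_\infty$, where the $C_i$ are even and locally finite, and $\hat\Lambda$ is odd. By Lemma 4.5, each $A_n$ embeds in $A_\infty$. Hence

$$\mathcal Z=A_{-2}\cap\ker(\hat\Lambda^2-4).$$

With subscripts denoting partial derivatives, the Leibniz rule gives

$$[C_i,\hat\Lambda]=2\xi_i^2\hat\Lambda_{\xi_i}\partial_{\xi_i}-4\xi_i^{-2}\big(\hat\Lambda_{u_j}\partial_{u_l}+\hat\Lambda_{u_l}\partial_{u_j}\big)+3\hat\Lambda,\tag{10}$$

$$[[C_i,\hat\Lambda],\hat\Lambda]=2\xi_i^2\hat\Lambda_{\xi_i}^2-8\xi_i^{-2}\hat\Lambda_{u_j}\hat\Lambda_{u_l}=2(\hat\Lambda^2-4).\tag{11}$$

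**Proposition 5.2.** *If $R\in\mathbb Z$, then $\mathcal Z=0$.*

*Proof.* Let $E\subseteq A_\infty$ be the generalised eigenspace of $\hat\Lambda$ for the eigenvalue $2$. By (11), $(\operatorname{ad}\hat\Lambda)^3C_1=0$, so $C_1$ preserves $E$. The eigenvalues of $C_1$ on the even and odd parts of $A_\infty$ are squares of integers of opposite parity. These two sets are disjoint, so every $C_1$-stable subspace is graded.

For $x\in\mathcal Z$ we have $2x+\hat\Lambda x\in E$. Since $E$ is graded, also $2x-\hat\Lambda x\in E$. But $\hat\Lambda$ acts on the latter vector by $-2$, so it vanishes. Its even part gives $x=0$. ∎

### 5.2 A difference operator

From now on $R\notin\mathbb Z$, so every $\alpha_i$ lies in $\frac12+\mathbb Z$. By (6), the finite sums

$$e_\alpha=\sum_{n\in\mathbb N^3}\frac{b(\alpha-2n)}{\prod_in_i!\,\Gamma(1-\alpha_i+n_i)}$$

form a basis of $W_\infty$ with $C_ie_\alpha=\alpha_i^2e_\alpha$. Those with $\alpha$ in the box $B=\{0\le v_i\le r_i\}$ form a basis of $A_\infty$, and the others vanish there. The subspace $A_{-2}$ is spanned by the even $e_\alpha$ with $\alpha_i<\mu_i$ for all $i$.

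**Lemma 5.3.** *Put $\Pi(\alpha)=\prod_i\frac12(\alpha_j+\alpha_l+r_i+2)$. Then*

$$\hat\Lambda e_\alpha=-\sum_{\eta\in\{\pm1\}^3}\frac{\Pi(\eta_1\alpha_1,\eta_2\alpha_2,\eta_3\alpha_3)}{\prod_i\eta_i\alpha_i}\,e_{\alpha+\eta}.\tag{12}$$

*Moreover, $\hat\Lambda$ is symmetric for a nondegenerate bilinear form on $A_\infty$ that is diagonal in the basis $e_\alpha$.*

*Proof.* By definition,

$$\hat\Lambda b(\alpha)=\Pi(\alpha)\,b(\alpha+\mathbf 1)-\sum_i(v_i+1)\,b(\alpha+\mathbf 1-2\mathbf e_i).$$

This formula preserves the span of the symbols with some $v_i<0$. We may therefore compute with formal series in independent symbols $b(\alpha)$, and set those symbols to zero at the end.

Let $\beta_i$ multiply $b(\alpha)$ by $\alpha_i$, and let $\Sigma_i$ raise $\alpha_i$ by one. The coefficient of $\alpha_i^2$ in $\Pi$ is $(v_i+1)/4$. Thus $\hat\Lambda$ is obtained from $\Sigma_1\Sigma_2\Sigma_3\Pi(\beta)$ by replacing each $\beta_i^2$ with $C_i$.

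The series $e_\alpha$ is a product of three one-variable series $e_a$. Comparing coefficients gives

$$\Sigma e_a=-\frac{e_{a+1}-e_{a-1}}a,\qquad\Sigma\beta e_a=-(e_{a+1}+e_{a-1}),\qquad\Sigma Ce_a=-a(e_{a+1}-e_{a-1}).$$

These are the cases $m=0,1,2$ of $-\sum_{\eta=\pm1}(\eta a)^{m-1}e_{a+\eta}$. Applying them to each monomial of $\Pi$ proves (12).

For the form, give $e_\alpha$ the square

$$\omega(\alpha)=\frac{(-1)^{v_1+v_2+v_3}}{\alpha_1\alpha_2\alpha_3}\prod_i\prod_{\pm,\pm}\Gamma\Big(1+\frac{r_i\pm\alpha_j\pm\alpha_l}2\Big)^{-1},$$

which is nonzero on $B$. Let $\alpha$ and $\alpha'=\alpha+\eta$ lie in $B$, and put $x_i=\eta_j\alpha_j+\eta_l\alpha_l$. Then

$$\frac{\omega(\alpha')}{\omega(\alpha)}=-\prod_i\frac{\alpha_i}{\alpha_i'}\cdot\frac{r_i-x_i}{r_i+x_i+2}.$$

By (12), this is the coefficient of $e_\alpha$ in $\hat\Lambda e_{\alpha'}$ divided by that of $e_{\alpha'}$ in $\hat\Lambda e_\alpha$. This is the required symmetry. ∎

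Let $\mathcal L=\{\ell\in A_\infty^*:\ell\circ\hat\Lambda=2\ell\}$. The map $x\mapsto2x+\hat\Lambda x$ identifies the even part of $\ker(\hat\Lambda^2-4)$ with $\ker(\hat\Lambda-2)$. The diagonal form identifies the latter with $\mathcal L$ and preserves supports. Therefore

$$\mathcal Z\cong\{\ell\in\mathcal L:\ \ell(e_\alpha)=0\text{ whenever }\alpha_i\in\mu_i+2\mathbb N\text{ for some }i\}.\tag{13}$$

**Lemma 5.4.** *The dimension of $\mathcal L$ is the number of irreducible summands of the $\mathfrak{sl}_2$-module $\bigotimes_i\mathrm{Sym}^{r_i}\mathbb C^2$. For each $i$, every $\ell\in\mathcal L$ is uniquely a sum of elements $\ell_J\in\mathcal L$, with $J\in\frac12+\mathbb N$, such that*

$$\ell_J\circ[C_i,\hat\Lambda]=(2-4J)\,\ell_J.$$

*The $i$th condition in (13) holds if and only if $\ell_J=0$ for all $J\ge\mu_i$.*

*Proof.* Let $\mathsf a$ multiply $e_\alpha$ by $\alpha_i$. By (12), $\hat\Lambda=\Lambda_++\Lambda_-$, where $\Lambda_\pm$ shifts $\alpha_i$ by $\pm1$. The part of (11) that preserves $\alpha_i$ reads

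$$(\mathsf a+1)\Lambda_-\Lambda_+-(\mathsf a-1)\Lambda_+\Lambda_-=2.$$

Hence $\mathsf E=\Lambda_+\mathsf a$, $\mathsf F=-\Lambda_-\mathsf a$ and $\mathsf H=2\mathsf a$ form an $\mathfrak{sl}_2$-triple on $A_\infty$. Its weights are $m_j+m_l-m_i$, where $m_i=2v_i-r_i$ runs over $I_i$. So this module is isomorphic to $\bigotimes_i\mathrm{Sym}^{r_i}\mathbb C^2$.

We have

$$(\hat\Lambda-2)\,\mathsf a=\mathsf E-\mathsf F-\mathsf H,\qquad[C_i,\hat\Lambda]=\hat\Lambda+2(\mathsf E+\mathsf F).$$

Since $\mathsf a$ is invertible, $\mathcal L$ is the left kernel of $\mathsf E-\mathsf F-\mathsf H$. On $\mathbb C^2$ this element is nilpotent. Its left kernel is spanned by the row vector $(1,-1)$, on which $\mathsf E+\mathsf F$ acts by $-1$.

Each summand of spin $J$ therefore contributes one line to $\mathcal L$, spanned by the $2J$th power of that vector. On this line $\mathsf E+\mathsf F$ acts by $-2J$, and all weight components are nonzero. This proves the first two claims. It also shows that $\ell$ vanishes on all $e_\alpha$ with $\alpha_i=a$ exactly when $\ell_J=0$ for all $J\ge|a|$.

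The last claim follows at once if $\mu_i>0$. If $\mu_i<0$, the progression $\mu_i+2\mathbb N$ contains $\frac12$ or $-\frac12$, and both conditions say that $\ell=0$. ∎

### 5.3 Integrals over a triangle

Put $\gamma=\xi_1+\xi_2+\xi_3$ and $\nabla_i=\partial_{\xi_l}-\partial_{\xi_j}$. Let $U$ be the space of polynomials $\varphi$ on the plane $\gamma=1$ that satisfy $\nabla_i^{k_i}\varphi=0$ for all $i$. Let $U_{\mathbf s}\subseteq U$ consist of those that vanish at each vertex $\xi_j=\xi_l=0$ to order at least

$$o_i=R-\mu_i+1=s_i-1-t_j-t_l.$$

**Proposition 5.5.** *If $R\notin\mathbb Z$, then $\mathcal Z\cong U_{\mathbf s}$.*

*Proof.* Let $\rho$ be the substitution $u_i\mapsto\xi_j^{-1}+\xi_l^{-1}$. It maps $W_\infty$ to homogeneous functions of degree $-R-3$. It sends $\hat\Lambda$ to $2$, $\xi_i^2\hat\Lambda_{\xi_i}$ to $2\gamma$, and $\hat\Lambda_{u_i}$ to $\gamma$. With $y\mapsto\xi_3^{-1}$ and $y'\mapsto-\xi_2^{-1}$, the rules (4) become the action of $\nabla_1$. Together with (10), this gives

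$$\rho f_i^{k_i}=\nabla_i^{k_i}\rho,\qquad\rho\hat\Lambda=2\rho,\qquad\rho[C_i,\hat\Lambda]=(4\gamma\partial_{\xi_i}+6)\rho.\tag{14}$$

For $\beta\in(\frac12+\mathbb Z)^3$, define the continued Dirichlet integral

$$\int\xi^{\beta-\mathbf 1}=\frac{\Gamma(\beta_1)\Gamma(\beta_2)\Gamma(\beta_3)}{\Gamma(\beta_1+\beta_2+\beta_3)}\ne0,$$

and extend it linearly. It satisfies $\int\gamma\psi=\int\psi$. If $\psi$ is homogeneous of degree $n$, it also satisfies $\int\partial_{\xi_i}\psi=(n+2)\int\psi$. In particular, $\int\nabla_i\psi=0$. By (14) and integration by parts, every $\varphi\in U$ defines an element of $\mathcal L$:

$$\ell_\varphi(F)=\int\varphi\,\rho(F).$$

The map $\varphi\mapsto\ell_\varphi$ is injective. Indeed, (14) gives $\ell_\varphi\circ[C_l-C_j,\hat\Lambda]=-4\ell_{\nabla_i\varphi}$, so its kernel is closed under differentiation. A nonzero kernel would contain the constant $1$. But $\ell_1$ is nonzero on the basis element with $v=0$.

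Parametrise the plane by $\xi_i=x_j-x_l+\frac13$, so that $\nabla_i=\partial_{x_i}$. Then $U$ is the space of translation-invariant polynomials of degree at most $r_i$ in $x_i$. These are the highest weight vectors of $\bigotimes_i\mathrm{Sym}^{r_i}\mathbb C^2$. By Lemma 5.4, $U\to\mathcal L$ is an isomorphism.

Finally, $U$ is graded by degree in the coordinates $(\xi_j,\xi_l)$. If $\varphi$ is homogeneous of degree $m$ in these coordinates, then

$$\ell_\varphi([C_i,\hat\Lambda]F)=\int(4\partial_{\xi_i}+6)\big(\varphi\,\rho(F)\big)=\big(2-4(R-m)\big)\,\ell_\varphi(F).$$

So degree $m$ corresponds to $J=R-m$. By Lemma 5.4, the $i$th condition in (13) says that $\varphi$ has no terms of degree $m\le R-\mu_i$. ∎

### 5.4 Invariants of the charges

**Proposition 5.6.** *We have $U_{\mathbf s}\cong(F_1\otimes F_2\otimes F_3)^{\mathrm{SO}(5)}$.*

*Proof.* We use the double cover $\mathrm{Sp}(4)$, with symplectic form $\langle\,,\rangle$ on $\mathbb C^4$. Consider pairs $(X_i,Y_i)$ of vectors with $X_i\ne0$ and $\langle X_i,Y_i\rangle=0$. By the Borel–Weil theorem, $F_i$ is the space of regular functions of such a pair that have degree $s_i+t_i-1$ in $X_i$, have degree $r_i$ in $Y_i$, and depend on $Y_i$ only modulo $X_i$. Put

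$$\sigma_i=\langle X_j,X_l\rangle,\qquad K=\sum_i\sigma_iX_i,\qquad\lambda_i=\langle K,Y_i\rangle,$$

$$q_i=\sigma_i\langle Y_j,Y_l\rangle-\langle X_j,Y_l\rangle\langle Y_j,X_l\rangle,\qquad\xi_i=\frac{q_i\sigma_j\sigma_l}{\lambda_j\lambda_l}.$$

The vector $K$ is orthogonal to every $X_i$, and the $\xi_i$ are invariants of degree zero in all six vectors.

Consider the open set where the $X_i$ are linearly independent and all $\sigma_i\ne0$. Rescale so that $\sigma_i=1$. By Witt's theorem, such triples form one orbit. The stabiliser consists of the transvections along $K$.

Choose vectors $X_i^*$ with $\langle X_m,X_i^*\rangle=\delta_{mi}$. Then $X_i=X_l^*-X_j^*+g_iK$ for constants $g_i$ with sum $1$. Normalising $\lambda_i=1$, we can write

$$Y_i\equiv X_l^*+x_iK\equiv X_j^*+(x_i-g_i)K\pmod{X_i}.$$

It follows that $\xi_i=x_j-x_l+g_l$. Thus $\gamma=1$ and $\partial_{x_i}=\nabla_i$. The transvections translate all $x_i$ by the same amount.

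The invariants of the required degrees over this open set therefore correspond to the polynomials $\varphi\in U$. Explicitly, they are

$$\varphi(\xi)\prod_i\lambda_i^{r_i}\sigma_i^{-o_i}.\tag{15}$$

The degree of (15) in $X_i$ is $2R-o_j-o_l=s_i+t_i-1$, as it should be.

Linearly dependent triples have codimension two. So (15) is regular everywhere exactly when it has no pole along the three divisors $\sigma_i=0$. At a general point of $\sigma_i=0$, the functions $\xi_j$ and $\xi_l$ both vanish to first order. Their ratio is not constant along the divisor, because $q_j$ and $q_l$ are independent linear forms in $Y_i$ for general $Y_j,Y_l$. Hence the order of $\varphi(\xi)$ along the divisor equals the order of $\varphi$ at the vertex $\xi_j=\xi_l=0$. Regularity is therefore equivalent to $\varphi\in U_{\mathbf s}$. ∎

Propositions 5.2, 5.5 and 5.6 complete the proof of Theorem 5.1.

**Example 5.7.** Theorems 4.3 and 5.1 give the following numbers of parity-even structures.

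| Spins and depths $(s_i,t_i)$ | $d\ge4$ | $d=3$ |
|---|---|---|
| three conserved currents | $s_{\min}+1$ | $2$ |
| $(2,1),(2,1),(2,0)$ | $1$ | $1$ |
| $(2,1),(2,0),(2,0)$ | $5$ | $4$ |
| three copies of $(s,s-2)$, $s\ge2$ | $4$ | $3$ |
| three copies of $(s,s-3)$, $s\ge3$ | $7s-3$ | $14$ |

In the second row, $D(\mathbf s)-D(\mathbf s-\mathbf 2)=0$. The structure in $d=3$ is accounted for by the Levi-Civita tensor in $\Lambda^2\mathbb C^5\otimes\Lambda^2\mathbb C^5\otimes\mathbb C^5$.

For three copies of $(2,0)$, the scheme of Theorem 3.1 consists of four reduced points in two permutation orbits. So there are two Bose-symmetric structures for $d\ge4$. In $d=3$, the symmetric relation $\Theta$ removes one of them, in agreement with the direct computation in [BHJM].

## 6 Conclusions and outlook

We have classified the partially conserved three-point functions of symmetric traceless operators in every dimension $d\ge4$. In $d=3$, we have counted the parity-even structures of three partially conserved currents. Several questions remain.

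1. In $d=3$, we have not treated parity-odd structures. For correlators that contain a non-conserved operator, Proposition 2.1 and Theorem 3.1 reduce the count to the rank of $\Theta$, which we have not determined.
2. It would be interesting to know whether the invariant in Theorem 5.1 is the one that appears in the contact terms of the Ward identities.
3. For three conserved currents in $d\ge4$, the scheme of Theorem 3.1 lies on a line. The change of basis between our solutions and those of [Zh] remains to be worked out.
4. For operators of mixed symmetry, the $\mathfrak{sl}_2$ acting on $(P_i,Z_i)$ is replaced by an algebra of higher rank. An analogue of Lemma 3.2 would be the first step towards their classification.
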